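\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{\noindent\textbf{Proof:}\quad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\omega}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\com}{\mathrm{Com}}
\newcommand{\rep}{\mathrm{Rep}\,}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\slt}{\mathfrak{sl}_2}

\title{Fricke elements of the Monster and their\\ commutant vertex operator algebras}
\author{Claude}
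\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The baby-monster vertex operator algebra is the commutant in $V^\natural$ of the Ising model attached to a 2A-involution. We extend the determination of its automorphism group, irreducible modules and fusion rules to every Fricke element $g\ne 1$ of the Monster $\M$, anomalous or not. The pairs $\{g,g^{-1}\}$ correspond bijectively to the $\slt$-parafermion subalgebras of $V^\natural$, and all the commutants are strongly rational. Their automorphism groups are obtained from $C_\M(g)/\la g\ra$ by adjoining Atkin--Lehner involutions of the moonshine group of $g$. The classes 2A and 8B are the only exceptions to this rule, and we settle both.
\end{abstract}

\section{Introduction}

The Monster $\M$ is the automorphism group of the moonshine vertex operator algebra (VOA) $V^\natural$ \cite{FLM}. By Conway \cite{C} and Miyamoto \cite{Mi}, its 2A-involutions correspond bijectively to the subalgebras $L(1/2,0)$ of $V^\natural$. The commutant of such a subalgebra is the even part of H\"ohn's baby-monster superalgebra. The main theorem of Yamauchi \cite{Y} says that this commutant has three irreducible modules, the fusion rules of the Ising model, and automorphism group $\B$. The last fact was also proved by H\"ohn \cite{Ho}.

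Several analogues have been studied since. H\"ohn, Lam and Yamauchi \cite{HLY} found a commutant for the class 3A on which $\mathrm{Fi}_{24}$ acts, and M\"oller and Rayhaun \cite{MR} proved that it is strongly rational. Further commutants with sporadic symmetry were proposed in \cite{BHLLR}. Recently Volpato \cite{V}, proving a conjecture of \cite{HKO}, attached a parafermion subalgebra to every non-anomalous Fricke element and computed the characters of its commutant. He predicted the module category of the commutant, but left open its rationality and, in general, whether the two algebras are mutual commutants.

The purpose of this paper is to prove the full analogue of Yamauchi's theorem for all Fricke elements. Let $g\in\M$ have order $n$ and Conway--Norton symbol $n|h+e_1,e_2,\dots$ \cite{CN}. Put
$$
 N=nh,\qquad k=n/h,\qquad \mathcal{W}_g=\{1,e_1,e_2,\dots\}.
$$
We call $N$ the \emph{level} of $g$. The set $\mathcal W_g$ consists of exact divisors of $k$. It labels the Atkin--Lehner involutions attached to $g$ and is an elementary abelian 2-group. The element $g$ is \emph{Fricke} if $k\in\mathcal W_g$, \emph{anomalous} if $h>1$, and \emph{real} if it is conjugate to $g^{-1}$.

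A \emph{parafermion subalgebra of level $N\geq 2$} is a vertex subalgebra of $V^\natural$ isomorphic to the parafermion VOA $K(\slt,N)$, with its conformal vector in $V^\natural_2$. Since $K(\slt,2)=L(1/2,0)$, the following extends the Conway--Miyamoto correspondence.

\begin{introthm}\label{T1}
For each $N\ge 2$ there is an $\M$-equivariant bijection $\{g,g^{-1}\}\mapsto K_g$ from the inverse pairs of Fricke elements of level $N$ to the parafermion subalgebras of level $N$.
\end{introthm}

Let $L_l$, $0\le l\le N$, be the irreducible integrable $\widehat{\mathfrak{sl}}_2$-modules of level $N$, and let $N_{ll'}^{l''}$ be their fusion coefficients. If $4\mid N$, then $L_0\oplus L_N$ is a VOA. Its irreducible modules are $M_l=L_l\oplus L_{N-l}$ for even $l<N/2$, and two modules $M_\pm$ with underlying space $L_{N/2}$. Our main theorem is the following.

\begin{introthm}\label{T2}
Let $g\neq 1$ be a Fricke element and $U_g$ the commutant of $K_g$ in $V^\natural$.
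\\
(1) $U_g$ is strongly rational of central charge $22+6/(N+2)$. Its commutant is a $\Z_h$-graded simple current extension of $K_g$.
\\
(2) There is an exact sequence
$$
 1\to C_\M(g)/\la g\ra\to\aut(U_g)\to \Z_2^a\to 1 .
$$
Here $a=0$ for 2A and $a=2$ for 8B. For all other classes, $2^a=|\mathcal W_g|$ if $g$ is real and $2^a=|\mathcal W_g|/2$ if it is not.
\\
(3) If $h$ is odd, there are exactly $k(N+1)/2$ irreducible $U_g$-modules. They are $U(l,b)\simeq U(N-l,b+k)$ with $0\le l\le N$, $b\in\Z_{2k}$ and $l\equiv b \bmod 2$, and
$$
 U(l,b)\times U(l',b')=\sum_{l''}N_{ll'}^{l''}\,U(l'',b+b').
$$
(4) If $h$ is even, there are exactly $k(N+8)/2$ irreducible $U_g$-modules. They are $U(M,b)$ with $M$ an irreducible $L_0\oplus L_N$-module and $b\in\Z_{2k}$. The fusion algebra is the tensor product of that of $L_0\oplus L_N$ with the group algebra of $\Z_{2k}$.
\end{introthm}

The case $N=2$ is the theorem of \cite{Y}. In that case every automorphism of the commutant comes from the Monster. This fails in general.

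\begin{introcor}\label{C1}
$U_g$ has an automorphism which does not extend to $V^\natural$ if and only if $|\mathcal W_g|>2$ or $g$ is in the class 8B.
\end{introcor}

With the normalizers in \cite{ATLAS}, we obtain for example
$$
\begin{array}{c|cccccccc}
 g&2A&3A&3C&5A&6A&7A&11A&71A\\ \hline
 \aut(U_g)&\B&\mathrm{Fi}_{24}&\mathrm{Th}&2\times\mathrm{HN}&
 2^2\times\mathrm{Fi}_{22}{:}2&\mathrm{He}{:}2&M_{12}{:}2&1
\end{array}
$$

\begin{introcor}\label{C2}
For a Fricke element $g\ne1$, the group $\aut((V^\natural)^g)$ has order $\varphi(n)\,|C_\M(g)|\,|\mathcal W_g|/n$ if $g$ is real, and half of this otherwise.
\end{introcor}

Fixed point subalgebras all of whose automorphisms come from a normalizer are studied in \cite{CDLR}.

The affine subalgebra and its Weyl reflection in Section \ref{s:miy} are due to Volpato \cite{V} for $h=1$. His construction goes back to \cite{PPV}, where Atkin--Lehner involutions are interpreted as dualities. We lift automorphisms by the method of Shimakura \cite{Sh} and Yamauchi \cite{Y}. The recent uniqueness theorem for $V^\natural$ \cite{DJJR} is used only once, to construct the exceptional automorphism for 8B.

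\section{Simple current extension and mirror extension}

We write $V=V^\natural$ and $\ee(x)=e^{2\pi ix}$. A VOA is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT-type. We denote the module category of such a VOA $A$ by $\rep A$.

\subsection{Cyclic orbifolds}

For $x\in\M$, let $T_x$ be the McKay--Thompson series and $V(x)$ the irreducible $x$-twisted module. Then $\ch_{V(x)}(\tau)=T_x(-1/\tau)$ \cite{DLM,EMS}. We use the following facts from \cite{CN,B,ATLAS}, in which $n,h,N$ refer to $x$.

\begin{enumerate}
\item[(M1)] If $x$ is Fricke, then $T_x(-1/\tau)=T_x(\tau/N)$. Otherwise $T_x$ is bounded at the cusp $0$. So for $x\ne1$, the part of $V(x)$ of weight $<1$ is a line of weight $1-1/N$ in the first case and zero in the second.
\item[(M2)] The power $x^d$ has $n'=n/(n,d)$ and $h'=h/(h,d)$, and $\mathcal W_{x^d}$ consists of the members of $\mathcal W_x$ which divide $n'/h'$.
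\item[(M3)] $h$ divides $(n,24)$, and $9\nmid n$ if $3\mid h$.
\item[(M4)] Every generator of $\la x\ra$ is conjugate to $x$ or $x^{-1}$.
\item[(M5)] The only Fricke class with $N=16$ and $h$ even is 8B. It has symbol $8|2+$ and series $\eta(4\tau)^{24}/\eta(2\tau)^{12}\eta(8\tau)^{12}=q^{-1}+12q+\cdots$.
\end{enumerate}

Fix a Fricke element $g\ne1$. By \cite{CM,EMS}, $V^g$ is strongly rational and its irreducible modules $W^d$ are simple currents, indexed by an abelian group $D$ of order $n^2$. Their weights modulo $\Z$ define a non-degenerate quadratic form $Q$ on $D$, with bilinear form $\la\,,\ra$. We have $V=\bigoplus_{i\in I}W^i$ for a cyclic isotropic subgroup $I=I^\perp$. The sum $\bigoplus_{i\in I}W^{d+i}$ is the twisted module for the automorphism which acts on $W^i$ by $\ee(\la d,i\ra)$.

By (M1) there is a unique $\psi\in D$ such that $W^\psi\subset V(g)$ has top weight $1-1/N$. Let $\iota$ be the generator of $I$ with $\la\psi,\iota\ra=1/n$. Then $\psi$ and $\iota$ generate $D$, and
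\begin{equation}\label{Q}
 Q(s\psi+t\iota)=-s^2/N+st/n .
\end{equation}
By non-degeneracy, $\psi$ has order $N/(2,h)$. Define the reflection $r\in O(D)$ by
$$
 r(d)=d+N\la d,\psi\ra\psi .
$$
For an exact divisor $e$ of $k$, let $w_e\in O(D)$ act as $-r$ on the $p$-parts $D_p$ with $p\mid e$ and trivially on the other $p$-parts.

\begin{lem}\label{D}
(i) An isometry of $D$ which is trivial on $I$ is trivial.
\\
(ii) If $p\mid n$ and $p\nmid h$, then $D_p=I_p\oplus r(I_p)$, and these summands are the only cyclic isotropic subgroups of order $|I_p|$.
\\
(iii) If $h$ is even, then $D=\la\psi\ra\perp\la\beta\ra$, where $\beta=(h/2)\psi+\iota$ has order $2k$ and $Q(\beta)=1/4k$.
\\
(iv) The $w_e$ are distinct and form the stabilizer of $\psi$ in $O(D)$. Moreover $w_k=-r$.
\end{lem}

\pf
(i) Such an isometry sends $\psi$ to some $\psi+t\iota$, and \eqref{Q} gives $n\mid t$.

(ii) We have $r(\iota)=\iota+h\psi$. So $D_p\simeq\Z_{p^a}^2$, with quadratic form $uxy/p^a$ for a unit $u$. An isotropic element of order $p^a$ has one coordinate invertible and hence the other zero.

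(iii) This is immediate from \eqref{Q}.

(iv) We work with one prime $p\mid n$ at a time. If $p\nmid h$, the two components of $\psi$ in (ii) generate the two summands. So the stabilizer has order at most two, and $-r$ is a non-trivial element of it. If $p=3$ divides $h$, then $3\nmid k$ and $D_3\subset\la\psi\ra$ by (M3). If $p=2$ divides $h$, an element of the stabilizer sends $\beta$ to $u\beta$ with $u^2\equiv1 \bmod 4k$. On the 2-part of $\la\beta\ra$ this forces $u=\pm1$, and the two signs differ exactly when $k$ is even.
\qed

\medskip
We also recall the lifting theorem of \cite{Sh}. An automorphism of a VOA lifts to a simple current extension if and only if it preserves the set of modules occurring in the extension. The lift is unique up to a character of the grading group.

\subsection{Mutual commutants}

Let $A^1$ be strongly rational, and suppose that its irreducible modules have positive categorical dimensions. Then every simple conformal extension of $A^1$ of CFT-type is strongly rational, and its modules are the local modules for the corresponding algebra in $\rep A^1$ \cite{KO,HKL,Mc1}.

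\begin{thm}\label{glue}
Let $A$ be strongly rational and let $A^1\otimes A^2$ be a conformal subalgebra in which $A^1$ and $A^2$ are mutual commutants. Suppose that $A^1$ is strongly rational and $A^2$ is $C_2$-cofinite.
\\
(i) {\rm(\cite{Mc2})} $A^2$ is strongly rational.
\\
(ii) {\rm(\cite{DNO,L,CKM})} There is a braid-reversing tensor equivalence between fusion subcategories $\cB\subset\rep A^1$ and $\cB^\dagger\subset\rep A^2$ such that $A$ is its canonical algebra
$$
 A=\bigoplus_{M\in\mathrm{Irr}\,\cB}M\otimes M^\dagger .
$$
Here $M^\dagger$ is the image of the dual of $M$.
\\
(iii) {\rm(\cite{KM,DNO,CKM})} If $A$ is holomorphic, then $\cB=\rep A^1$ and $\cB^\dagger=\rep A^2$. Composing the equivalence with a ribbon autoequivalence again gives a simple holomorphic extension of $A^1\otimes A^2$.
\end{thm}

We use two formal properties of the canonical algebra. An automorphism $\sigma_1\otimes\sigma_2$ extends to $A$ if $\sigma_1,\sigma_2$ preserve $\cB,\cB^\dagger$ and induce tensor functors which correspond under the equivalence. An automorphism of $A$ which is trivial on $A^1\otimes A^2$ acts on $M\otimes M^\dagger$ by a scalar $\lambda_M$, and $\lambda_M\lambda_{M'}=\lambda_{M''}$ whenever $M''\subset M\boxtimes M'$.

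\begin{thm}\label{ADE}
(i) {\rm(\cite{KO,HKL})} A simple conformal extension of $L_0$ of CFT-type with weight one space $\slt$ is either $L_0$, or $L_0\oplus L_N$ with $4\mid N$ and $N>4$.
\\
(ii) {\rm(\cite{E})} The category generated by the $L_l$ with $l$ even has no non-trivial braided autoequivalence.
\\
(iii) {\rm(\cite{E})} Let $4\mid N$ and $N>4$. If $N\ne16$, the group of braided autoequivalences of $\rep(L_0\oplus L_N)$ has order two and interchanges $M_+$ and $M_-$. If $N=16$, it is the symmetric group on $\{M_2,M_+,M_-\}$.
\end{thm}

The interchange of $M_\pm$ is induced by the automorphism $\epsilon$ of $L_0\oplus L_N$ which is $1$ on $L_0$ and $-1$ on $L_N$.

\section{Miyamoto automorphism and its commutant}

\subsection{Parafermion model}

Let $\alpha\in L_0$ be the coroot, so that $(\alpha,\alpha)=2N$. The VOA $K=K(\slt,N)$ is the commutant of $\alpha$ in $L_0$, and
$$
 L_l=\bigoplus_{m\in\Z_{2N},\ m\equiv l\ (2)}K^{l,m}\otimes V_{\Z\alpha+m\alpha/2N}.
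$$
By \cite{ALY,DW}, $K$ is strongly rational of central charge $2-6/(N+2)$. Its irreducible modules are the $K^{l,m}$, subject only to $K^{l,m}\simeq K^{N-l,m+N}$, and
\begin{equation}\label{fus}
 K^{l,m}\times K^{l',m'}=\sum_{l''}N_{ll'}^{l''}K^{l'',m+m'}.
\end{equation}
The dimension of $K^{l,m}$ is $\sin\frac{(l+1)\pi}{N+2}/\sin\frac{\pi}{N+2}$. The simple currents are $J^s=K^{0,2s}$, $0\le s<N$, and $J^s$ has top weight $s(N-s)/N$. We also write $K_j$, $j=(l,m)$, for the irreducible modules. The $S$-matrix satisfies $S_{j0}>0$, and fusing $K_i$ with $J=J^1$ multiplies $S_{ji}$ by $\ee(\pm m/N)$, with a fixed sign.

Now let $K\subset V$ be any parafermion subalgebra, with conformal vector $\w_K$ and commutant $U$. Since $V_1=0$, the decomposition $\w=\w_K+\w_U$ is orthogonal. Write
$$
 V=\bigoplus_jK_j\otimes U^j,\qquad U^0=U .
$$
For $x_1,x_2\in U$, let $F_j(x_1,x_2;z,\tau)$ be the two-point trace function of $U^j$, with $x_1,x_2$ inserted at $z,0\in\C/(\Z+\Z\tau)$ in the flat coordinate.

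These functions converge. Indeed $V$ has a positive definite $\M$-invariant real form \cite{FLM}, and $U^j$ embeds in $V$ as a graded $U$-submodule. So Zhu's theorem \cite{Z} for $V$ and the Cauchy--Schwarz inequality give convergence for $0<\mathrm{Im}\,z<\mathrm{Im}\,\tau$. The coefficients of the expansion in $\ee(\tau)$ are rational in $\ee(z)$. By locality and the maximum principle, this expansion converges for $|\mathrm{Im}\,z|<\mathrm{Im}\,\tau$, $z\notin\Z$.

The argument for the next lemma is that of \cite{KM,Mc2}.

\begin{lem}\label{S}
If $\mathrm{Im}(-1/\tau)$ is sufficiently large, then for all $x_1,x_2\in U$
$$
 F_i(x_1,x_2;z,\tau)=\sum_jS_{ji}\,F_j(\tau^{-L(0)}x_1,\tau^{-L(0)}x_2;z/\tau,-1/\tau).
$$
\end{lem}

\pf
For $u\in K$, the two-point function of $u\otimes x_1$ and $x_2$ on $V$ is $\sum_jZ_j(u,\tau)F_j$, where $Z_j$ is the one-point function of $K_j$. By \cite{Z} this sum is modular invariant, and the $Z_j$ transform by $S$. The functionals $Z_j(\cdot,-1/\tau)$ are linearly independent in our range, because their leading coefficients are the irreducible characters of the Zhu algebra. Hence so are the $Z_i(\cdot,\tau)$, and we may compare coefficients.
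\qed

\subsection{Miyamoto automorphism}\label{s:miy}

Let $g\ne1$ be Fricke. The module $W^\psi\otimes V_{\Z\alpha+\alpha/N}$ has top weight one and order $N$. So by \cite{EMS} we have a strongly rational simple current extension
$$
 X=\bigoplus_{s\in\Z_N}W^{s\psi}\otimes V_{\Z\alpha+s\alpha/N}.
$$
Its irreducible modules are
\begin{equation}\label{Xmod}
 X^{d,m}=\bigoplus_{s\in\Z_N}W^{d+s\psi}\otimes V_{\Z\alpha+(m+2s)\alpha/2N},
 \qquad \la d,\psi\ra+m/N\in\Z .
\end{equation}
There are $2k$ of them up to isomorphism.

The Lie algebra $X_1$ is reductive \cite{DM1}. The element $\alpha$ acts semisimply on it, has centralizer $\C\alpha$, and has $2$ as an eigenvalue. Therefore $X_1=\slt$, with coroot $\alpha$ and level $N$. By \cite{DM3} it generates a copy of $L_0$. Since $\com_X(\alpha)=V^g$, we obtain a parafermion subalgebra
$$
 K_g:=\com_{L_0}(\alpha)\subset V^g .
$$
The extension $X$ is unique, so the construction is $\M$-equivariant. Replacing $g$ by $g^{-1}$ replaces $\psi$ by $-\psi$, which is undone by $\alpha\mapsto-\alpha$. Hence $K_{g^{-1}}=K_g$.

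\begin{lem}\label{act}
The element $g$ acts on the $K^{l,m}$-isotypic component of $V$ as $\ee(-m/N)$. In particular $U_g\subset V^g$ and $U_g=\com_X(L_0)$.
\end{lem}

\pf
Let $d\in I$ and choose $m$ as in \eqref{Xmod}. As $X^{d,m}$ is an $L_0$-module, $W^d$ is a sum of modules $K^{l,m}$. On $W^d$, $g$ acts as $\ee(\la d,\psi\ra)=\ee(-m/N)$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}:}\quad
The only simple currents of $K_g$ with top weight $1-1/N$ are $J^{\pm1}$. By Lemma \ref{act}, their monodromy characters give $g^{\pm1}$. So $K_g$ determines $\{g,g^{-1}\}$.

Conversely, let $K$ be a parafermion subalgebra of level $N$. By \eqref{fus}, the formula in Lemma \ref{act} defines an element $g\in\M$. Apply $\tau\mapsto-1/\tau$ to the one-point functions of $u\in K$ on $V$ with $g$ inserted. By \cite{DLM} and Lemma \ref{S}, the one-point function of $u$ on $V(g)$ is
$$
 \sum_jZ_{J'\boxtimes K_j}(u,\tau)\,\ch_{U^j}(\tau),
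$$
where $J'$ is one of $J^{\pm1}$. Thus the multiplicity space of $J'$ in $V(g)$ has the same character as $U$. It is one-dimensional in weight $0$ and zero in weight $1$. So $V(g)$ contains a copy of $J'$ with top weight $1-1/N$ which is killed by $(\w_U)_{(0)}$. By (M1), $g$ is Fricke of level $N$ and this copy contains the top of $W^\psi$. Similarly the top of $W^{-\psi}$ lies in such a copy of the dual of $J'$.

The kernel of $(\w_U)_{(0)}$ on $X$ is a conformal extension of $K\otimes V_{\Z\alpha}$. We have shown that the two root vectors of $X_1$ lie in mutually inverse simple currents inside it. A monomial of $\alpha$-charge zero in these root vectors therefore lies in a homomorphic image of the module $K\otimes V_{\Z\alpha}$. As $\dim X_0=1$, it lies in $K\otimes V_{\Z\alpha}$ itself. Hence $K_g\subset K$, and the two have the same graded dimension.
\qed

\subsection{Commutant subalgebra}

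From now on $K=K_g$, $U=U_g$ and $\tilde K=\com_V(U)$. Let $\theta$ be the complex conjugation of $V$ with respect to its real form. It commutes with $g$, so it acts as $-1$ on $I$, and hence on $D$ by Lemma \ref{D}(i). Conjugating the construction of $X$ gives $\theta(K_g)=K_{g^{-1}}=K_g$. So $K$, $U$ and $\tilde K$ inherit positive definite real forms. In particular they are simple and self-dual.

\begin{prop}\label{cof}
$U$ is $C_2$-cofinite.
\end{prop}

\pf
Let $P$ be the orthogonal complement of $C_2(U)$ in $U$. It is spanned by real homogeneous vectors, and we must bound their weights. The space $C_2(U)$ contains $L(-1)U$ and $L(-m)U$ for $m\ge3$, and is stable under $L(-2)$. So $P$ is killed by $L(1)$ and by $L(m)$, $m\ge3$, and is stable under $L(2)$.

For $\lambda>0$ and $v\in P$, let $\|v\|_\lambda$ be the Hilbert--Schmidt norm on $U$ of
$$
 e^{-\lambda L(0)}\,Y\big((2\sinh\lambda)^{L(0)}v,1\big)\,e^{-\lambda L(0)} .
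$$
We first show that this norm does not increase with $\lambda$. The modular transformation will then force it to increase when the weight is large.

\smallskip
\emph{Step 1. If $v\in P$ is homogeneous, then $\|v\|_\lambda$ is non-increasing in $\lambda$.}

The M\"obius map $y=(\zeta+\sinh\lambda)/(\zeta-\sinh\lambda)$ takes $\zeta=\infty$ to $y=1$, with derivative $2\sinh\lambda$ with respect to $1/\zeta$. It takes the unit discs centered at $\pm\cosh\lambda$ to $|y|>e^\lambda$ and $|y|<e^{-\lambda}$. On each disc, the two resulting coordinates differ by an automorphism of the unit disc. Such automorphisms act unitarily on the Hilbert space completion of $U$. So the M\"obius covariance of three-point functions gives
$$
 \|v\|_\lambda^2=\sum_{a,b}\big|(v,Y(a,2\cosh\lambda)b)\big|^2,
$$
where $a,b$ run over a homogeneous orthonormal basis of $U$. Each $(v,Y(a,z)b)$ is a monomial in $z$. It vanishes if its exponent is positive, since $v\perp C_2(U)$. This proves the claim.

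\smallskip
\emph{Step 2. The modular transformation.}

Let $v\in P$ be real. On the torus $\C/(2\pi i\Z+4\lambda\Z)$ with coordinate $w$, put $t(w)=\tanh(w/2)/\sinh\lambda$. Insert $v$ at $w=0$ and at $w=2\lambda$, with local coordinates $t(w)$ and $t(2\lambda-w)$. These are M\"obius functions of $y=e^w$. So the trace over $U$ in the coordinate $y$ is $e^{\lambda c/6}\|v\|^2_\lambda$, where $c$ is the central charge of $U$.

After the modular transformation, the coordinate is $y'=e^{-\pi iw/2\lambda}$ and the nome is $q=e^{-\pi^2/\lambda}$. Put
$$
 \xi(w)=\tan\frac{\pi w}{4\lambda}=i\,\frac{y'-1}{y'+1},\qquad
 \rho=\frac{\pi\sinh\lambda}{2\lambda},\qquad
 \nu=\frac13+\frac{4\lambda^2}{3\pi^2}.
$$
Then $\xi(2\lambda-w)=1/\xi(w)$ and $\xi=\rho t\,(1+\nu\rho^2t^2+O(t^4))$. Among the $L(m)$ with $m>0$, only $L(2)$ acts non-trivially on $P$. So the change of coordinate from $t$ to $\xi$ replaces $v$ by $e^{\nu L(2)}\rho^{L(0)}v$. For small $\lambda$, Lemma \ref{S} now reads
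\begin{equation}\label{cross}
 e^{\lambda c/6}q^{c/24}\,\|v\|_\lambda^2=H\big(e^{\nu L(2)}\rho^{L(0)}v,\,q\big),
\end{equation}
where
$$
 H(x,q)=\sum_jS_{j0}\sum_aq^{\mathrm{wt}\,a}\,\Phi(a^*,x,x,a).
$$
Here $a$ runs over a homogeneous orthonormal basis of a copy of $U^j$ in $V$, $a^*$ is the dual vector, and $\mathrm{wt}$ is the $\w_U$-weight. The form $\Phi$ is the four-point function of $V$ at $y'=\infty,-1,1,0$, in the local coordinates $1/y',1/\xi,\xi,y'$.

The weights $\mathrm{wt}\,a$ have a common denominator $p$. By unitarity they are non-negative, and a vector of weight zero is vacuum-like for $U$. So $H(x,q)$ is a power series in $q^{1/p}$, and for real $x\in P$
\begin{equation}\label{H0}
 H(x,0)\ge S_{00}\|x\|^2 .
\end{equation}

\smallskip
\emph{Step 3. Bounds for $H$.}

Fix a small $\lambda_0$, and put $q_0=e^{-\pi^2/\lambda_0}$, $\delta=q_0^{1/4}$ and $R=(1+2\delta)/(1-2\delta)$. The constants implied by $\ll$ may depend on $\lambda_0$, but not on the vectors or their weights.

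The four discs $|y'|^{\pm1}\le\delta$ and $|\xi|^{\pm1}\le1/R$ are disjoint. Gui's theorem \cite{G} says that, for a $C_2$-cofinite VOA, the sewing of a conformal block along disjoint coordinate discs converges absolutely. Apply it to $V$ and sew our sphere to its mirror image. The resulting series is the squared Hilbert--Schmidt norm of $\Phi$, with its arguments scaled by the radii of the discs. Hence
$$
 |\Phi(a^*,x,x,a)|\ll\delta^{-2\,\mathrm{wt}\,a}\,\|R^{L(0)}x\|^2 .
$$
Let $x\in P$ have weights at most $\Delta$. Since $q_0<\delta^2$, we may sum over $a$ to get
\begin{equation}\label{up}
 |H(x,q)|\ll R^{2\Delta}\|x\|^2\qquad(|q|\le q_0).
\end{equation}
Let $\vartheta>0$ be the harmonic measure at $0$ of the slit $[1/2,1]$ in the unit disc. Apply the two-constants theorem in the variable $(q/q_0)^{1/p}$. By \eqref{H0} and \eqref{up}, for each real $x$ there is a $q\in[2^{-p}q_0,q_0]$ with
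\begin{equation}\label{low}
 |H(x,q)|\gg R^{-2\Delta/\vartheta}\|x\|^2 .
\end{equation}
As $\lambda_0$ is small, the corresponding $\lambda$ lies in $[3\lambda_0/4,\lambda_0]$.

\smallskip
\emph{Step 4. Comparison.}

Put $\lambda_1=\lambda_0/2$, and write $\rho_i,\nu_i$ for the values of $\rho,\nu$ at $\lambda_i$. Let $v\in P$ be real, non-zero and homogeneous of weight $\Delta$. Set $x=e^{\nu_0L(2)}v$ and choose $\lambda$ as in \eqref{low}. Put $\mu=\rho^2(\nu_0-\nu)\ge0$ and $v'=e^{\mu L(2)}v$. Then $e^{\nu L(2)}\rho^{L(0)}v'=\rho^\Delta x$, so \eqref{cross} and \eqref{low} give
$$
 \|v'\|_\lambda\gg\rho^\Delta R^{-\Delta/\vartheta}\|x\| .
$$
On the other hand, Step 1, \eqref{cross} and \eqref{up} give
$$
 \|v'\|_\lambda\le\sum_i\frac{\mu^i}{i!}\|L(2)^iv\|_{\lambda_1}
 \ll(R\rho_1)^\Delta\sum_m\frac{(\mu\rho_1^{-2}+\nu_1)^m}{m!}\|L(2)^mv\| .
$$
We have $\mu\rho_1^{-2}+\nu_1\le\nu_0$ as soon as $\rho_0^2/\rho_1^2\le12/7$. Each term of the last sum is then at most the norm of a homogeneous component of $x$. Therefore
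$$
 (\rho/\rho_1)^\Delta\ll(\Delta+1)\,R^{(1+1/\vartheta)\Delta}.
$$
For small $\lambda_0$ we have $\log(\rho/\rho_1)\ge\lambda_0^2/20$, whereas $\log R=O(e^{-\pi^2/4\lambda_0})$. So $\Delta$ is bounded if $\lambda_0$ was chosen small enough.
\qed

\medskip
The VOA $\tilde K$ is a simple conformal extension of $K$, so it is strongly rational. By Theorem \ref{glue}, $U$ is strongly rational and $\rep U$ is braid-reversed equivalent to $\rep\tilde K$.

Put $L=\com_X(U)$. As $U$ is rational, the invariant form of $X$ is non-degenerate on $L$. So $L$ is a simple conformal extension of $L_0$.

\begin{prop}\label{dual}
(i) $L=L_0$ if $h$ is odd. If $h$ is even, then $L=L_0\oplus L_N$ and $N>4$.
\\
(ii) $\tilde K=\bigoplus_{s\in n\Z/N\Z}J^s$.
\\
(iii) Write $X=\bigoplus_{M\in\mathrm{Irr}\,\cB}M\otimes M^\dagger$ as a module for $L\otimes U$. Then $\cB$ is generated by the $L_l$ with $l$ even if $h$ is odd, and $\cB=\rep L$ if $h$ is even.
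\\
(iv) Every automorphism of $U$ preserves $\cB^\dagger$.
\end{prop}

\pf
(i) The two possibilities in Theorem \ref{ADE}(i) are distinguished by the presence of a vector of weight $N/4$ and $\alpha$-charge $N$. Such a vector is a weight zero vector of $W^{(N/2)\psi}$ tensored with $e^{\alpha/2}$. It exists, and then commutes with $U$, exactly when $N$ is even and $(N/2)\psi=0$. This means that $h$ is even.

(ii) The inclusion $L_0\otimes U\subset X$ gives $J^s\otimes U\subset W^{s\psi}$. The $V^g$-module induced from the invertible object $J^s\otimes U$ is simple. So $J^s\otimes U$ occurs once in $W^{s\psi}$ and in no other $W^d$. Thus $J^s$ occurs in $\tilde K$ once if $n\mid s$, and not at all otherwise.

It remains to see that $\tilde K$ is a sum of simple currents. By (i), $\tilde K^g=\com_L(\alpha)$ is either $K$, or $K\oplus J^{N/2}$ with $N>4$. The eigenspaces of $g$ on $\tilde K$ are simple currents for $\tilde K^g$ \cite{CM}. So over $K$ they have dimension $1$ or $2$ respectively. For $N>4$ no irreducible $K$-module has dimension $2$, and every irreducible module has dimension at least $1$. The claim follows.

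(iii) Only $L_l$ with even $l$ occur in $X$, and $L_l$ occurs in $X$ if and only if $K^{l,0}$ occurs in $V^g$. By (ii), $K^{2,0}$ induces an untwisted $\tilde K$-module. So it occurs in $V$ by Theorem \ref{glue}(iii), and in $V^g$ by Lemma \ref{act}. Hence $\cB$ contains $L_2$ if $h$ is odd and $M_2$ if $h$ is even. This object generates the stated category.

(iv) The $U$-modules in $X$ are those in $V^g$. So $\cB^\dagger$ corresponds to the subcategory of $\rep\tilde K$ generated by the irreducible module $Y$ induced from $K^{2,0}$. By \eqref{fus}, this subcategory contains $M\boxtimes M^*$ for every irreducible $M$. Conversely $Y\subset Y\boxtimes Y^*$ if $N\ge3$, and $Y\subset K^{1,1}\boxtimes(K^{1,1})^*$ if $N=2$. Thus $\cB^\dagger$ is the adjoint subcategory of $\rep U$, which every tensor autoequivalence preserves.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T2} (1), (3) and (4):}\quad
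We have already proved (1).

Let $h$ be odd. The module $K^{l,m}$ has trivial monodromy with $J^n$ if and only if $m=hb$ for some $b$. The group generated by $J^n$ does not contain $J^{N/2}$, so it acts freely on the irreducible $K$-modules. The irreducible $\tilde K$-modules are therefore induced from the $K^{l,hb}$, with the identifications $b\sim b+2k$ and $(l,b)\sim(N-l,b+k)$. Induction is a tensor functor, so (3) follows from \eqref{fus}.

Let $h$ be even. Then $\cB^\dagger$ is modular, so $\rep U=\cB^\dagger\boxtimes\mathcal P$, where $\mathcal P$ is its centralizer \cite{Mu}. Since $X$ is a Lagrangian algebra in $\cB\boxtimes\cB^\dagger$, we have $\mathcal P\simeq\rep X$. The irreducible $X$-modules are the simple currents $X^{b\beta,0}$, $b\in\Z_{2k}$. This proves (4), with the labels defined by
\begin{equation}\label{Xb}
 X^{b\beta,0}=\bigoplus_MM\otimes U(M,b).
\end{equation}
\qed

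\subsection{One point stabilizer}

Let $A_g$ be the stabilizer of $\psi$ in $\aut(V^g)$.

\begin{lem}\label{refl}
(i) Restriction to $V^g$ identifies the pointwise stabilizer of $X_1$ in $\aut(X)$ with $A_g$.
\\
(ii) There is an involution $r_g\in\aut(V^g)$ which commutes with $A_g$, is trivial on $U$, and acts on $D$ as $r$.
\end{lem}

\pf
(i) An automorphism fixing $X_1$ preserves $V^g$ and the class $\psi$. Restriction is injective because $V^g$ and $X_1$ generate $X$. For $\sigma\in A_g$, the automorphism $\sigma\otimes1$ lifts to $X$. The lift fixes $\alpha$, so it fixes $X_1$ after multiplication by some $\exp(t\alpha_{(0)})$.

(ii) Let $r_g$ be the restriction of a Weyl element of the inner automorphism group $\mathrm{PGL}_2(\C)$ of $X$. Inner automorphisms are trivial on $U$ and commute with the group in (i). The Weyl element also acts on $X^{d,m}$, where it interchanges the $\alpha$-charges $m$ and $-m$. By \eqref{Xmod}, it takes $d$ to $d-m\psi=r(d)$.
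\qed

\begin{thm}\label{stab}
The restriction map $A_g\to\aut(U)$ is injective for $N\ge3$ and has kernel $\la r_g\ra$ for $N=2$. It is surjective unless $g$ is in 8B. For 8B, its image is the stabilizer of the class of $M_2^\dagger$.
\end{thm}

\pf
We let $A_g$ act on $X$ as in Lemma \ref{refl}(i). Suppose that $\sigma\in A_g$ is trivial on $U$. For even $h$ it cannot act on $L$ as $\epsilon$, since $X$ contains $M_+\otimes M_+^\dagger$ but not $M_-\otimes M_+^\dagger$. So $\sigma$ is trivial on $L\otimes U$ and is given by scalars $\lambda_M$. For $N\ge3$, the generator $L_2$ or $M_2$ of $\cB$ occurs in its own square, so all $\lambda_M=1$. For $N=2$ we have $\lambda_{L_2}=\pm1$. In this case $\psi=-\psi$, so $r_g$ belongs to $A_g$ and generates the kernel.

Now let $\sigma\in\aut(U)$. By Proposition \ref{dual}(iv), it induces a braided autoequivalence of $\cB^\dagger$, and hence one of $\cB$. By Theorem \ref{ADE} and (M5), the latter is induced by $\sigma_1=1$ or $\sigma_1=\epsilon$, unless $g$ is in 8B and $M_2$ is moved. Outside that case, $\sigma_1\otimes\sigma$ extends to an automorphism of $X$ fixing $X_1$. Finally, for 8B the group $A_g$ fixes the class of $M_2$, and hence that of $M_2^\dagger$.
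\qed

\section{Atkin--Lehner involutions}

Let $G$ be the image of $\aut(V^g)$ in $O(D)$, and let $G^\pm$ be the group generated by $G$ and $-1$.

\begin{lem}\label{ker}
(i) The kernel of $\aut(V^g)\to O(D)$ is $C_\M(g)/\la g\ra$.
\\
(ii) $-1\in G$ if and only if $g$ is real.
\\
(iii) $G^\pm$ contains every isometry which preserves $I$.
\end{lem}

\pf
By the lifting theorem, the stabilizer of $I$ in $\aut(V^g)$ is $N_\M(\la g\ra)/\la g\ra$. Its action on $I$ is dual to its action on $\la g\ra$. By (M4), its image and $-1$ generate $\aut(I)$. All three assertions now follow from Lemma \ref{D}(i).
\qed

\begin{lem}\label{AL}
Let $e$ be an exact divisor of $k$. Then $w_e\in G^\pm$ if and only if $e\in\mathcal W_g$.
\end{lem}

\pf
We have $k\in\mathcal W_g$ and $w_k=-r\in G^\pm$. So we may replace $e$ by $k/e$ if necessary and assume that $e$ is odd. We may also assume $e>1$. By (M3), $e$ is prime to $h$ and is an exact divisor of $n$. Put $x=g^{n/e}$. By (M2), $x$ is non-anomalous, and it is Fricke if and only if $e\in\mathcal W_g$.

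Let $D_e$ and $I_e$ be the parts of $D$ and $I$ belonging to the primes dividing $e$, and write $I=I_e\oplus I'$. Then $V^x=\bigoplus_{i\in I'}W^i$, and the fusion group of $V^x$ is $(I')^\perp/I'=D_e$. By Lemma \ref{D}(ii), $r(I_e)$ is the only isotropic complement of $I_e$ in $D_e$. So the $\la x\ra$-orbifold of $V$ is
$$
 V/x=\bigoplus_{d\in w_e(I)}W^d .
$$

If $w_e\in G^\pm$, then $V/x$ has the same graded dimension as $V$. By Carnahan \cite{Ca}, the orbifold of $V$ by a non-anomalous non-Fricke element is the Leech lattice VOA. Hence $x$ is Fricke.

Conversely, let $x$ be Fricke. By Lemma \ref{ker}(i) applied to $x$, the restriction of $g$ to $V^x$ lies in $A_x$. So it commutes with $r_x$. Thus $r_x$ restricts to an automorphism of $V^g$ which preserves $I'$. It takes $I_e$ to an isotropic complement in $D_e$, so it takes $I$ to $w_e(I)$. Lemma \ref{ker}(iii) gives $w_e\in G^\pm$.
\qed

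\begin{thm}\label{Ag}
There is an exact sequence
$$
 1\to C_\M(g)/\la g\ra\to A_g\to\mathcal W_g .
$$
The last map is onto if $g$ is real. Otherwise its image has index two and does not contain $k$.
\end{thm}

\pf
The sequence comes from Lemmas \ref{D}(iv), \ref{ker} and \ref{AL}. If $g$ is real, then $G=G^\pm$. Otherwise $G$ has index two in $G^\pm$, and it does not contain $w_k=-r$ because it contains $r$.
\qed

\section{The full automorphism group}

Theorems \ref{stab} and \ref{Ag} prove Theorem \ref{T2}(2) for every class other than 8B. For 2A, note that $r_g$ maps to the non-trivial element of $\mathcal W_g$, so that $\aut(U)\simeq C_\M(g)/\la g\ra$.

Now let $g$ be in 8B. It is real, and $n=8$, $N=16$, $k=4$, $\mathcal W_g=\{1,4\}$. Write $W(a,b)=W^{a\psi+b\beta}$ for $a,b\in\Z_8$. This is a summand of $V(g^{a+b})$ with weights in $(b^2-a^2)/16+\Z$. By (M2), $g^2$ is in 4A and $g^4$ is in 2B. So (M1) shows that
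\begin{equation}\label{wts}
 \text{the only weights $<1$ in $W(a,b)$, $(a,b)\ne(0,0)$, are $15/16$ and $3/4$.}
\end{equation}
Each has multiplicity at most one.

\begin{lem}\label{12}
For $b=0,\pm1$, the subspace of $W(4,b)$ of weight $1+b^2/16$ has dimension $12$.
\end{lem}

\pf
For $b=\pm1$, the summands of $V(g^{4+b})$ have distinct weights modulo $\Z$. So the dimension is the coefficient of $q$ in $T_g$.

The weight one space of the 2B-twisted module $V(g^4)$ has dimension $24$. It is distributed among $W(4,0)$, $W(0,4)$, $W(2,2)$ and $W(6,6)$. The reflection $r_g$ takes the last two to summands of $V$, so they contribute nothing. A lift of $g$ acts by opposite scalars on the first two, since $4\beta-4\psi=4\iota$. By \cite{DLM}, its trace on the weight one space is a multiple of the value of $T_g$ at the cusp $1/4$. The eta quotient in (M5) vanishes there. Hence both dimensions are $12$.
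\qed

\medskip
For an $L$-module $M$, let $M[a]$ be the multiplicity space of the Heisenberg module of $\alpha$-charge $2a$. It is a $\tilde K$-module depending only on $a$ modulo $8$. By \eqref{Xb},
\begin{equation}\label{Wab}
 W(a,b)=\bigoplus_MM[a]\otimes U(M,b),\qquad
 V=\bigoplus_{M,b}M[-b]\otimes U(M,b).
\end{equation}
Let $\phi_\pm$ be the autoequivalence in Theorem \ref{ADE}(iii) which transposes $M_2$ and $M_\pm$. It fixes the other irreducible modules. Theorem \ref{glue}(iii) gives holomorphic VOAs of central charge $24$,
$$
 V^\pm=\bigoplus_{M,b}M[-b]\otimes U(\phi_\pm M,b).
$$
All $U$-modules have non-negative weights, and the irreducible $\tilde K$-modules other than $\tilde K$ have positive weights. So $V^\pm$ are of CFT-type, and hence strongly rational.

For $M\in\{M_2,M_+,M_-\}$ and $-3\le b\le4$, the weights of $U(M,b)$ have the form $8/9+b^2/16+t$ with $t\in\Z$. Let $d(M,b)$ be the dimension of the part with $t=0$.

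\begin{lem}\label{Vpm}
After possibly interchanging the names of $M_\pm$, we have $V_1^-=0$ and
$$
 d(M_+,1)>0,\qquad d(M_-,\pm1)=d(M_2,\pm1)=0 .
$$
\end{lem}

\pf
For $|a|\le4$, the top weight of $M_\pm[a]$ is $10/9-a^2/16$, with multiplicity one. The top weight of $M_2[a]$ is $1/9-a^2/16+\max(|a|-1,0)$, with multiplicity one when $|a|\le1$.

Tensoring a vector of $U(M_\pm,b)$ with the top of $M_\pm[4]$ gives a vector of weight $1+b^2/16+t$ in $W(4,b)$. So $t\ge0$ by \eqref{wts}, where for $b=4$ we also use $W(4,4)\subset V$. Lemma \ref{12} gives
\begin{equation}\label{dpm}
 d(M_+,b)+d(M_-,b)\le12\qquad(b=0,\pm1).
\end{equation}
Tensoring a vector of $U(M_2,b)$ with the top of $M_2[1]$ gives weight $(15+b^2)/16+t$ in $W(1,b)$. So $t\ge0$ here too, except possibly for one line with $b=4$ and $t=-1$.

The summands of $V^\pm$ which are not summands of $V$ are $M_2[-b]\otimes U(M_\pm,b)$ and $M_\pm[-b]\otimes U(M_2,b)$. Counting their vectors of weight one, we find
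$$
 \dim V_1^\pm=\sum_{|b|\le1}d(M_\pm,b)+\varepsilon,\qquad\varepsilon\in\{0,1\}.
$$
By \eqref{dpm}, $\dim V_1^++\dim V_1^-\le38$. The weight one space of a strongly rational holomorphic VOA of central charge $24$ is zero or has dimension at least $24$ \cite{DM2,DM3}. So we may assume $V_1^-=0$, and then $d(M_-,\pm1)=0$. Likewise $V_1=0$ gives $d(M_2,\pm1)=0$.

Finally, Lemma \ref{12} gives a vector $v\ne0$ of weight $17/16$ in $W(4,1)$. Consider $v\otimes e^{\alpha/4}\in X^{\beta,0}$, and let $E,F$ be the root vectors of $X_1$. Its images under $E_{(0)}$ and $F_{(1)}$ would involve vectors of weight at most $1/2$ in $W(5,1)$ and $W(3,1)$. They vanish by \eqref{wts}. So $v\otimes e^{\alpha/4}$ is a highest weight vector of type $L_8$ and of weight $2+1/16$. Hence $d(M_+,1)+d(M_-,1)>0$.
\qed

\medskip
The next result completes the proof of Theorem \ref{T2}.

\begin{thm}
For $g$ in 8B, $\aut(U)$ has $C_\M(g)/\la g\ra$ as a normal subgroup with quotient $\Z_2^2$.
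\end{thm}

\pf
An automorphism of $U$ preserves $\cB^\dagger$ and its centralizer $\mathcal P$. It acts on the labels $b\in\Z_8$ by an isometry of the form $b^2/16$, hence by $\pm1$. So we have a homomorphism
$$
 \aut(U)\to\mathrm{Sym}\{M_2,M_+,M_-\}\times\{\pm1\}.
$$
By Lemma \ref{Vpm}, its image fixes $M_+$. By Theorem \ref{stab}, the stabilizer of $M_2$ is $A_g$. By Theorem \ref{Ag}, $A_g$ maps onto $\{\pm1\}$ with kernel $C_\M(g)/\la g\ra$. It remains to find an automorphism which moves $M_2$.

By \cite[Theorem 1.1]{DJJR}, a strongly rational holomorphic VOA of central charge $24$ with zero weight one space is isomorphic to $V$. Let $f:V^-\to V$ be an isomorphism. By Theorem \ref{T1}, $f(K)=K_{g'}$ for a Fricke element $g'$ of level $16$. The double commutant of $f(K)$ is $f(\tilde K)$. So $g'$ has $h=2$ by Proposition \ref{dual}(ii), and it lies in 8B.

Composing with an element of $\M$, we may assume $f(K)=K$. Then $f$ restricts to automorphisms of $\tilde K$ and $U$. It carries the summand $M_2[0]\otimes U(M_-,0)$ of $V^-$ to a summand $M[-b]\otimes U(M,b)$ of $V$. Here $b=0$ by Proposition \ref{dual}(iv). Also $M=M_2$, because $M[0]$ must have top weight $1/9$. Thus $f|_U$ interchanges $M_2$ and $M_-$.
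\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{C1}:}\quad
An element of $\M$ which preserves $U$ preserves $\tilde K$ and the sum of the $\cB^\dagger$-isotypic components. It also preserves $K$. Indeed $K$ is generated by its vectors of weights $2$ and $3$, and is the only parafermion subalgebra with conformal vector $\w_K$, as we now check.

Suppose that $K_{g'}$ has the same conformal vector. Then $g'$ has level $N$, and $g'$ is trivial on $U$ by Lemma \ref{act}. If $g'$ is trivial on $\tilde K$, it is given by a character of the universal grading group of $\rep\tilde K$. In general it fixes the class of every $\tilde K$-module, since it fixes every $U$-module. Applying the next paragraph to the group $\Gamma$ of all elements of $\M$ preserving $U$ makes this precise.

Let $y\in\Gamma$ and $g'=ygy^{-1}$. The top of $V(g')$ generates a submodule on which $\w_U$ has a vacuum-like vector. When $h=1$ we have $K=\tilde K$, so $K_{g'}=K$ at once. When $h>1$ and $n>4$, the summands $J^s\ne K$ of $\tilde K$ have top weight at least $n-k\ge4$. So $K$ is the subalgebra generated by $\tilde K_2$ and $\tilde K_3$, and again $K_{g'}=K$. In these cases $\Gamma$ consists, by Theorem \ref{T1}, of the elements which centralize or invert $g$. If $y$ inverts $g$, then $yr_g\in A_g$ maps to $k\in\mathcal W_g$ and agrees with $y$ on $U$. By Theorems \ref{stab} and \ref{Ag}, the image of $\Gamma$ has index $|\mathcal W_g|/2$ in the image of $A_g$. The image of $A_g$ is all of $\aut(U)$, except for 8B, where it has index two.

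The remaining classes are 3C and 4B. They are real with $\mathcal W_g=\{1,k\}$. So the elements which centralize or invert $g$ already induce all of $\aut(U)$.
\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{C2}:}\quad
By (M1) and (M2), there are $\varphi(n)$ irreducible $V^g$-modules of top weight $1-1/N$, one for each generator of $\la g\ra$. By (M4), the group generated by $N_\M(\la g\ra)$ and $r_g$ is transitive on them. The stabilizer of one of them in $\aut(V^g)$ is $A_g$, whose order is given by Theorem \ref{Ag}.
\qed

\begin{rem}
Only the last two paragraphs of the proof of Corollary \ref{C1} are needed for its conclusion. They establish that the stabilizer of $U$ preserves $K$ for all classes other than 3C and 4B, and we assert no uniqueness of $K$ beyond this. The generation of $K$ in weights $2$ and $3$ is recalled in \cite{ALY}.
\end{rem}

\begin{rem}
The proof of Lemma \ref{AL} gives explicit generators. The group $\aut(V^g)$ is generated by $N_\M(\la g\ra)$, $r_g$, and the reflections $r_x$ for $x=g^{n/e}$, where $e>1$ is an odd member of $\mathcal W_g$. Each of these reflections centralizes $C_\M(g)/\la g\ra$. We have not determined for which classes the sequence in Theorem \ref{T2}(2) splits.
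\end{rem}

\end{document}
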